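\documentclass[12pt,reqno]{amsart}

\usepackage{times}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ens}{\mathcal{E}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Isep}{I_{sep}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Monogamy violation of the two-way distillable key}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Monogamy is the principle that entanglement shared with one party cannot be shared with another.
Koashi and Winter proved it for the squashed entanglement and for the secret key distilled by one-way communication.
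For the distillable key itself, where public discussion goes in both directions, the question remained open.
We show that the answer is negative in the strongest possible sense.
For every $N$, there is a finite dimensional state from which Alice can distill one secret bit per copy with any single one of $N$ partners, but hardly more than one bit with all of them united.
More generally, monotonicity is the only constraint on the key rates between Alice and the various coalitions of her partners, up to an arbitrarily small relative error.
The proof rests on an uncertainty relation with matrix coefficients, which comes from the cancellation argument behind the Haagerup inequality, and on an upper bound for the distillable key that is valid for all tensor powers.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about an entanglement measure $E$ is whether it is \emph{monogamous}, that is, whether every tripartite state satisfies
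\begin{equation}\label{eq-monogamy}
E(A:B_1)+E(A:B_2)\leq E(A:B_1B_2).
\end{equation}

An inequality of this form was first obtained by Coffman, Kundu and Wootters for three qubits \cite{CKW00}.
Koashi and Winter \cite{KW04} proved it in all dimensions for the squashed entanglement $E_{sq}$.
They also proved it for the entanglement and the secret key that can be distilled when messages travel only towards $A$.
In the opposite direction, the entanglement cost and the regularized relative entropy of entanglement violate \eqref{eq-monogamy}, and even every dimension-free weakening of it \cite{LDH16}.

Heuristically, monogamy is the reason why quantum key distribution is secure.
It is therefore natural to test \eqref{eq-monogamy} on the \emph{distillable key} $K$, the rate at which two parties extract secret bits by local operations and two-way public discussion \cite{HHHO05,HHHO09}.
We refer to Section \ref{subsec-key} for the definition.
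This case is left open in the table of properties of entanglement measures in \cite{BCY11}, and to our knowledge it has not been decided since.
Recent work on $K$ has produced entangled states with no key at all \cite{Ope26,BHP26}, but does not address monogamy.

Note that the known counterexamples for other measures say nothing about $K$, since those measures only bound $K$ from above.
The real difficulty lies on the right-hand side of \eqref{eq-monogamy}.
Since $K\leq E_{sq}$ \cite{CEH07,CSW12} and $E_{sq}$ is monogamous, a counterexample needs a converse bound that goes below the squashed entanglement.
This bound has to hold for collective measurements on any number of copies and for any number of rounds.

We write $[N]=\{1,\cdots,N\}$, and $B_S$ for the union of the systems $B_i$ with $i\in S$.
Clearly $K(A:B_S)$ is a nondecreasing function of $S$.
Our main result says that nothing else can be said about it.

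\begin{theorem}\label{thm-main}
Let $N\geq 2$ and $\epsilon>0$. Let $f$ be a nondecreasing real function on the subsets of $[N]$ with $f(\emptyset)=0$.
Then there exists a finite dimensional state on $AB_1\cdots B_N$ such that
\begin{enumerate}
\item its partial transpose across $A:B_1\cdots B_N$ is positive,
\item $f(S)\leq K(A:B_S)\leq (1+\epsilon)f(S)$ for all $S\subseteq [N]$.
\end{enumerate}
In particular, there is a state with
\[K(A:B_i)\geq 1~\text{ for all }i\in[N]\quad\text{and}\quad K(A:B_1\cdots B_N)\leq 1+\epsilon.\]
\end{theorem}

Here the eavesdropper holds a purification of the state on $AB_S$, so each key is also secret from the partners outside $S$.
For $N=2$, the theorem rules out \eqref{eq-monogamy}.
It also rules out every dimension-free inequality $K(A:B_1B_2)\geq F(K(A:B_1),K(A:B_2))$ in which $F$ is continuous and exceeds the maximum of its arguments somewhere.

The example can be described in a few words.
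A long private key is shared between Alice and one partner $B_i$, in a basis $b$.
Both $i$ and $b$ are hidden, so the key is locked in the sense of \cite{DHL04}.
Alice has a small register from which she can read $b$, provided that she measures it in the $i$-th of $N$ mutually unbiased bases.
With a given partner she knows which measurement to make, and she succeeds on a fraction $1/N$ of the copies.
With all partners united she still has to bet on one of them.

To prove that no cleverer strategy exists, we follow the approach of Collins and Youn \cite{CY22} to the regularized minimum output entropy.
They replace random unitaries by the regular representation of a free group.
There, sorting words according to their cancellations, as in the \emph{Haagerup inequality} \cite{Haa79}, shows that every input looks almost flat, and this estimate controls a regularized quantity.
We apply the same idea to a free product of cyclic groups, with matrix coefficients in the spirit of \cite{HP93}.
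The outcome is an uncertainty relation (Proposition \ref{prop-uncertainty}) which plays the role of the metric uncertainty relations of \cite{FHS13}, and which allows the measured system to be entangled with Alice's register.
Two steps differ from \cite{CY22}.
We return to finite dimension by strong convergence, as in \cite{Col18,Wan26}, and we pass to tensor powers by an entropic argument (Theorem \ref{thm-converse}) instead of an inequality on a direct product of groups.

Section \ref{sec2} recalls what we need about secret key, private bits and free products.
Section \ref{sec3} proves the uncertainty relation and the converse bound.
The counterexample and the proof of Theorem \ref{thm-main} are in Section \ref{sec4}, and Section \ref{sec5} lists some comments and remaining questions.

\section{Preliminaries}\label{sec2}

All quantum systems are finite dimensional and logarithms are in base $2$.
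We write $H$ for the Shannon or von Neumann entropy, $I$ for the mutual information and $D(\cdot\|\cdot)$ for the relative entropy.
The maximally mixed state of any system is denoted by $\pi$.
The partial transpose on the second party is denoted by $\Gamma$, and a state $\rho$ is \emph{PPT} if $\rho^\Gamma\geq 0$.

\subsection{The distillable key}\label{subsec-key}

Alice and Bob share $\rho^{\otimes n}$, and Eve holds a purification of it.
A protocol consists of finitely many rounds of local instruments with finitely many outcomes, and of public messages.
The number of rounds may grow with $n$.
The protocol produces a transcript $T$, which Eve receives, and two private outputs $X_A,X_B$ in a set $\mathcal X_n$.
A rate $R$ is \emph{achievable} if there are protocols with $\liminf \frac1n\log|\mathcal X_n|\geq R$ whose final state approaches, in trace distance, one where $X_A=X_B$ is uniform and independent of all that Eve holds.
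The \emph{distillable key} $K(\rho)=K(A:B)$ is the supremum of the achievable rates.

Once the transcript is fixed, each party has only applied local maps.
Hence there are positive operators $\alpha_{t,a}$ for Alice and $\beta_{t,a'}$ for Bob, with $\sum_{t,a,a'}\alpha_{t,a}\otimes\beta_{t,a'}=1$, such that
\begin{equation}\label{eq-product}
\Pr(T=t,X_A=a,X_B=a')=\tr\left((\alpha_{t,a}\otimes\beta_{t,a'})\,\theta\right)
\end{equation}
for every input state $\theta$ of the $n$ copies.

We use the following standard facts, see \cite{HHHO09,DW05}.
\begin{enumerate}
\item[(K1)] If local operations and classical communication turn copies of $\rho$ into copies of $\rho'$ at asymptotic rate $r$, with vanishing error, then $K(\rho)\geq rK(\rho')$.
\item[(K2)] $K(\rho\otimes\rho')\geq K(\rho)+K(\rho')$.
\item[(K3)] If $X$ and $Y$ are outcomes of local measurements of Alice and Bob and $E$ purifies $\rho$, then $K(\rho)\geq H(X|E)-H(X|Y)$.
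\end{enumerate}
By (K1) and the law of large numbers, $K(\rho^{\otimes r})=rK(\rho)$.
For the same reason, $K(\rho)\geq pK(\rho')$ if a protocol on one copy of $\rho$ yields $\rho'$ on a public event of probability $p$.
Finally, the \emph{dilution} of $\rho$ by $\lambda\in(0,1]$ is the state which equals $\rho$ with probability $\lambda$ and is otherwise blank, each party holding a flag that tells the two cases apart.
Its distillable key is $\lambda K(\rho)$.

\subsection{Private bits with positive partial transpose}\label{subsec-pbit}

The states of this subsection are taken from \cite{HPHH08}.
Each party has a \emph{key qubit} and a \emph{shield} $\Comp^d$, where $d\geq2$ is a power of $2$.
We index the basis of $\Comp^d$ by bit strings and put
\[V=\sum_{u,v}(-1)^{u\cdot v}|uv\ra\la vu|\quad\text{and}\quad \Pi=\sum_u|uu\ra\la uu|.\]
Then $V$ is a self-adjoint unitary and $|V^\Gamma|=\sqrt d\,\Pi$.
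With $\eta=d^{-1/2}$, define the states
\begin{align*}
\gamma_0&=\frac{1}{2d^2}\left(|00\ra\la00|+|11\ra\la11|\right)\otimes 1,\\
\gamma_*&=\gamma_0+\frac{1}{2d^2}\left(|00\ra\la11|+|11\ra\la00|\right)\otimes V,\\
\gamma_1&=\frac{1}{2d}\left(|01\ra\la01|+|10\ra\la10|\right)\otimes \Pi,
\end{align*}
and $\gamma=(\gamma_*+\eta\gamma_1)/(1+\eta)$.

\begin{lemma}\label{lem-pbit}
\begin{enumerate}
\item The state $\gamma$ is PPT and $\norm{\gamma^\Gamma-\gamma_0^\Gamma}_1\leq 2\eta$.
\item For $k\geq1$, $p\in[0,1]$ and any state $\zeta$ on the same systems as $\gamma_*^{\otimes k}$,
\[K\left((1-p)\gamma_*^{\otimes k}+p\zeta\right)\geq(1-2p)k-2.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The operator $(\gamma_*-\gamma_0)^\Gamma$ is self-adjoint and traceless, and its absolute value is $\eta\gamma_1=\eta\gamma_1^\Gamma$.
So $(1+\eta)\gamma^\Gamma-\gamma_0^\Gamma$ is positive with trace $\eta$, and both claims follow.

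(2) Call the state $\theta$, and let $X,Y$ be the outcomes of measuring the key qubits in the standard basis.
As $X=Y$ with probability at least $1-p$, Fano's inequality gives $H(X|Y)\leq pk+1$.
Let $\mathcal D$ dephase Alice's key qubits, so that $H(X|E)=H(\mathcal D\theta)-H(\theta)$.
The states $\gamma_*$ and $\mathcal D\gamma_*=\gamma_0$ have flat spectra and ranks $d^2$ and $2d^2$, and $H(\mathcal D\zeta)\geq H(\zeta)$.
The entropy of a mixture of two states lies between the average entropy and this average plus $1$.
Thus $H(X|E)\geq(1-p)k-1$, and (K3) concludes.
\end{proof}

\subsection{Free products and strong convergence}\label{subsec-free}

Fix $L,q\geq 2$ and let $G=\Z_q*\cdots*\Z_q$ be the free product of $L$ cyclic groups, with generators $g_1,\cdots,g_L$.
The left regular representation $\lambda$ on $\ell^2(G)$ generates the reduced $C^*$-algebra $C_r^*(G)$.
The spectral projections of $\lambda(g_b)$ are
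\[p_{b,x}=\frac1q\sum_{t=0}^{q-1}e^{-2\pi\sqrt{-1}\,tx/q}\lambda(g_b^t),\qquad x\in\Z_q.\]
Given unitaries $U_1,\cdots,U_L$ on $\Comp^q\otimes\Comp^m$, their finite dimensional counterparts are
\begin{equation}\label{eq-P}
P_{b,x}=U_b\left(|x\ra\la x|\otimes 1\right)U_b^*.
\end{equation}

Collins and Male \cite{CM14} proved that independent Haar unitaries, together with any strongly convergent family of deterministic matrices, almost surely converge strongly to free Haar unitaries which are free from the limit of that family.
Applied to the projections $|x\ra\la x|\otimes 1$, this gives unitaries $U_b^{(m)}$ such that
\begin{equation}\label{eq-strong}
\lim_{m\to\infty}\norm{F\big((P^{(m)}_{b,x})_{b,x}\big)}=\norm{F\big((p_{b,x})_{b,x}\big)}
\end{equation}
for every noncommutative polynomial $F$.

\section{A Haagerup-type estimate and the distillable key}\label{sec3}

We first show that a state, even entangled with a register of fixed size, can be biased in essentially one of the $L$ measurements $(P_{b,x})_x$ at a time.
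We then deduce that product measurements learn little about a certain ensemble, and finally we turn this into a bound on the distillable key.

\subsection{An uncertainty relation with matrix coefficients}

Let $\mathcal A$ be a unital $C^*$-algebra, and let $p=(p_x)_{x\in\Z_q}$ be projections in $\mathcal A$ with sum $1$.
For a positive functional $\varphi$ on $M_r(\Comp)\otimes\mathcal A$ and a positive matrix $c\in M_r(\Comp)$, put
\[\Delta_\varphi(c,p)=\sum_{x\in\Z_q}\left(\sqrt{\varphi(c\otimes p_x)}-\sqrt{\varphi(c\otimes1)/q}\right)^2.\]
This is a squared Hellinger distance to the uniform distribution.
It is homogeneous of degree one both in $\varphi$ and in $c$.
A family $(c_{i,b})_{i\in[N],b\in[L]}$ of positive matrices in $M_r(\Comp)$ is called \emph{admissible} if $\sum_i c_{i,b}\leq 1$ for each $b$.

\begin{lemma}\label{lem-free}
For every positive functional $\varphi$ on $M_r(\Comp)\otimes C_r^*(G)$ and every admissible family, we have
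\[\sum_{i,b}\Delta_\varphi\big(c_{i,b},(p_{b,x})_x\big)\leq 4\varphi(1).\]
\end{lemma}

\begin{proof}
Let $Q_b$ be the projection of $\ell^2(G)$ onto the span of the reduced words that begin with a nontrivial power of $g_b$.
These projections are mutually orthogonal.
If a word does not begin with such a power, then no cancellation occurs when it is multiplied on the left by $g_b^t\neq e$.
Hence $(1-Q_b)\lambda(g_b^t)(1-Q_b)=0$ for $0<t<q$, and
\begin{equation}\label{eq-cancel}
\sum_b Q_b\leq1,\qquad (1-Q_b)p_{b,x}(1-Q_b)=\frac1q(1-Q_b).
\end{equation}

Extend $\varphi$ to a positive functional on $M_r(\Comp)\otimes B(\ell^2(G))$, and let $\xi$ be its cyclic vector in the GNS representation.
Fix $i$ and $b$, and put
\[\psi=c_{i,b}^{1/2}\xi,\qquad\psi_1=Q_b\psi,\qquad\psi_0=\psi-\psi_1.\]
We compare three vectors of $\ell^2(\Z_q)$.
By the triangle inequality, $(\norm{p_{b,x}\psi})_x$ is within $\norm{\psi_1}$ of $(\norm{p_{b,x}\psi_0})_x$.
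By \eqref{eq-cancel}, all entries of the latter equal $\norm{\psi_0}/\sqrt q$.
This constant vector is within $\norm\psi-\norm{\psi_0}\leq\norm{\psi_1}$ of the constant vector with entries $\norm\psi/\sqrt q$.
Therefore
\[\Delta_\varphi\big(c_{i,b},(p_{b,x})_x\big)\leq4\norm{\psi_1}^2=4\varphi(c_{i,b}\otimes Q_b).\]
It remains to sum over $i$ using admissibility, and then over $b$ using \eqref{eq-cancel}.
\end{proof}

The relations \eqref{eq-cancel} are those from which the Haagerup inequality is derived in length one.
The projections $Q_b$ have no finite dimensional analogue, but the conclusion of the lemma does not mention them, so it can be transferred.

\begin{proposition}\label{prop-uncertainty}
Given $L,q,r,N$, there exist $m$ and unitaries $U_1,\cdots,U_L$ on $\Comp^q\otimes\Comp^m$ such that the projections \eqref{eq-P} satisfy
\[\sum_{i,b}\Delta_\varphi\big(c_{i,b},(P_{b,x})_x\big)\leq 5\varphi(1)\]
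for all positive functionals $\varphi$ on $M_r(\Comp)\otimes M_{qm}(\Comp)$ and all admissible families.
\end{proposition}

\begin{proof}
Take unitaries as in \eqref{eq-strong}.
Suppose that for every $m$ the inequality fails for some state $\varphi_m$ and some admissible family $(c_{i,b}^{(m)})$.
By \eqref{eq-strong}, there is a unital $*$-homomorphism
\[\Theta:C_r^*(G)\longrightarrow\prod_m M_{qm}(\Comp)\Big/\bigoplus_m M_{qm}(\Comp)\]
which sends $p_{b,x}$ to the class of $(P^{(m)}_{b,x})_m$.
Along a free ultrafilter, the $\varphi_m$ define a state on the tensor product of $M_r(\Comp)$ with this quotient.
Let $\varphi$ be its composition with $\mathrm{id}\otimes\Theta$, and let $c_{i,b}$ be the limit of $c^{(m)}_{i,b}$.
The limit family is admissible and each of the finitely many terms of the sum converges.
So $\sum_{i,b}\Delta_\varphi(c_{i,b},(p_{b,x})_x)\geq5$, which contradicts Lemma \ref{lem-free}.
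\end{proof}

\subsection{An estimate of accessible information}\label{subsec-ensemble}

A \emph{product ensemble} $\Ens=(\mu(w),\sigma_w)_{w\in\mathcal W}$ is a finite family of bipartite product states $\sigma_w$ with probabilities $\mu(w)>0$.
A \emph{product measurement} is a finite family of operators $\alpha_o\otimes\beta_o$ with $\alpha_o,\beta_o\geq0$ and $\sum_o\alpha_o\otimes\beta_o=1$.
We denote by $\Isep(\Ens)$ the supremum, over all product measurements, of the mutual information between the label $w$ and the outcome $o$.

Fix $N\geq2$, a prime $L\geq N^2$ and $q=2^k$ with $k\geq1$.
There are $N$ mutually unbiased bases in $\Comp^L$ \cite{WF89}.
Let $E_{i,b}$ be the projection onto the $b$-th vector of the $i$-th basis.
For any choice of $b_1,\cdots,b_N$, the Gram matrix of the corresponding vectors gives
\begin{equation}\label{eq-mub}
\norm{\sum_{i=1}^N E_{i,b_i}}\leq1+\frac{N-1}{\sqrt L}\leq2.
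\end{equation}
Take $m$ and $U_b$ from Proposition \ref{prop-uncertainty} with $r=L$, and put $\mathcal H=\Comp^q\otimes\Comp^m$.
The first party holds $\Comp^L\otimes\mathcal H$ and the second holds $\mathcal H^{\otimes N}$.
Let $\Ens_0$ be the uniform ensemble of the product states
\[\sigma_{i,b,x}=\Big(E_{i,b}\otimes\frac{P_{b,x}}{m}\Big)\otimes\Big(\pi^{\otimes(i-1)}\otimes\frac{P_{b,x}}{m}\otimes\pi^{\otimes(N-i)}\Big),\]
where $i\in[N]$, $b\in[L]$ and $x\in\Z_q$.

\begin{theorem}\label{thm-access}
We have $\displaystyle\Isep(\Ens_0)\leq\log(NL)+2+\frac{320\,k}{N}$.
\end{theorem}

\begin{proof}
Fix a product measurement $(\alpha_o\otimes\beta_o)_o$.
The symbol $\E$ stands for the uniform average over $(i,b,x)$.
Let $s=s(o,i,b,x)$ be the expectation of $\alpha_o$ in the first factor of $\sigma_{i,b,x}$, and let $s'$ be the expectation of $\beta_o$ in the second factor.
Their averages over $x$ alone are
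\[\bar s=\frac{\tr(\alpha_o(E_{i,b}\otimes1))}{qm}\quad\text{and}\quad\bar s'=\frac{\tr\,\beta_o}{(qm)^N}.\]
Note that $\bar s'$ depends only on $o$. Put also $a_o=\tr(\alpha_o)/qm$, so that $\sum_o a_o\bar s'=L$.

The joint law of the outcome and the label is $P=ss'/NLq$.
We compare it with the probability distribution $R=\bar s\bar s'/NLq$.
Since $\sum_o\E\,s\bar s'=\sum_o\E\,\bar ss'=1$, we have
\begin{equation}\label{eq-hellinger}
\begin{aligned}
\sum\big(\sqrt P-\sqrt R\big)^2&=\sum_o\E\big(\sqrt{s\bar s'}-\sqrt{\bar ss'}\big)^2\\
&\leq2\sum_o\E\,\bar s'\big(\sqrt s-\sqrt{\bar s}\big)^2+2\sum_o\E\,\bar s\big(\sqrt{s'}-\sqrt{\bar s'}\big)^2.
\end{aligned}
\end{equation}

For the first sum, fix $o$ and let $\varphi=\tr(\alpha_o\,\cdot\,)/qm$.
The average over $x$ of $(\sqrt s-\sqrt{\bar s})^2$ equals $\Delta_\varphi(E_{i,b},(P_{b,x})_x)$.
The family $(E_{i,b}/2)$ is admissible by \eqref{eq-mub}, so Proposition \ref{prop-uncertainty} gives
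\[\E\,\bar s'\big(\sqrt s-\sqrt{\bar s}\big)^2\leq\frac{10\,a_o\bar s'}{NL}.\]

For the second sum, fix $o$ and $i$, and let $\delta_{i,b}$ be the average over $x$ of $(\sqrt{s'}-\sqrt{\bar s'})^2$.
Consider the restriction of the functional $\tr(\beta_o\,\cdot\,)/(qm)^N$ to the $i$-th copy of $\mathcal H$, tensored with any state on $M_L(\Comp)$.
We apply Proposition \ref{prop-uncertainty} to it, with $c_{1,b}=1$ and all other coefficients equal to $0$, and get $\sum_b\delta_{i,b}\leq5\bar s'$.
Moreover $\sum_i\max_b\bar s(o,i,b)\leq2a_o$ by \eqref{eq-mub}. Hence
\[\E\,\bar s\big(\sqrt{s'}-\sqrt{\bar s'}\big)^2=\frac1{NL}\sum_{i,b}\bar s(o,i,b)\,\delta_{i,b}\leq\frac{10\,a_o\bar s'}{NL}.\]
Summing both estimates over $o$, we find that \eqref{eq-hellinger} is at most $40/N$.

Where $P>4R$, we have $P\leq4(\sqrt P-\sqrt R)^2$.
So this event has $P$-probability at most $160/N$.
Also $P\leq q^2R$ everywhere, because $s\leq q\bar s$ and $s'\leq q\bar s'$. It follows that
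\[D(P\|R)\leq2+2k\cdot\frac{160}{N}.\]
Let $Z$, $X$ and $O$ be the random variables with values $(i,b)$, $x$ and $o$.
Under $R$, the variables $X$ and $O$ are independent given $Z$.
Thus $I(X;O|Z)\leq D(P\|R)$, and $I(ZX;O)\leq H(Z)+I(X;O|Z)$ is bounded as claimed.
\end{proof}

\subsection{An upper bound on the distillable key}

We now show that $\Isep$ bounds the distillable key of any PPT state whose partial transpose is close enough to that of the average of the ensemble.
It is essential that the required closeness does not depend on the size of the shields.

Local statistics cannot tell a state from its partial transpose, and this was used to bound key rates in \cite{BCHW15,CFH21}.
The additivity of locally accessible information for separable ensembles goes back to \cite{DLT02}.
What has to be added is stability, since the small amount of entanglement in each copy could be pooled to attack the others.
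We obtain it by a change of measure, in the manner of \cite{TW20}.

\begin{theorem}\label{thm-converse}
Let $\Ens=(\mu(w),\sigma_w)_{w\in\mathcal W}$ be a product ensemble on $AB$ whose states span all operators on $AB$, and let $\omega=\sum_w\mu(w)\sigma_w$.
For every $\epsilon>0$ there is $\delta>0$ with the following property.
If $A',B'$ are any systems and $\rho$ is a PPT state on $AA':BB'$ with
\[D\big(\rho^\Gamma\,\big\|\,(\omega\otimes\pi_{A'B'})^\Gamma\big)\leq\delta,\]
then $K(\rho)\leq\Isep(\Ens)+\epsilon$.
\end{theorem}

\begin{proof}
Consider a protocol on $n$ copies and put $O=(T,X_A,X_B)$.
Let $P(o)$ be the law of $O$ on the input $\rho^{\otimes n}$.
Let $P_0(o,w)$ be the joint law obtained by drawing $W=(W_1,\cdots,W_n)$ from $\mu^{\otimes n}$ and running the same protocol on $\bigotimes_l(\sigma_{W_l}\otimes\pi)$.
The operators $\alpha_{t,a}\otimes\beta_{t,a'}$ of \eqref{eq-product} still form a measurement after partial transposition.
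So the data processing inequality gives $D(P(o)\|P_0(o))\leq n\delta$.
Define
\[Q(o,w)=P(o)P_0(w|o).\]
Then $O$ has law $P$ under $Q$, and
\begin{equation}\label{eq-QP}
D(Q\|P_0)\leq n\delta.
\end{equation}
From now on, all entropies of random variables are computed under $Q$.

By \eqref{eq-product}, the outputs $X_A$ and $X_B$ are independent given $(W,T)$ under $P_0$.
A conditional mutual information is at most the relative entropy to any law for which it vanishes, so $I(X_A;X_B|W,T)\leq n\delta$. Hence
\begin{equation}\label{eq-key-info}
I(X_A;X_B|T)\leq I(X_A;W|T)+I(X_A;X_B|W,T)\leq I(W;O)+n\delta.
\end{equation}
Write $W_{-l}$ for the labels other than $W_l$.
We have $H(W)\leq\sum_lH(W_l)$ and $H(W|O)\geq\sum_lH(W_l|O,W_{-l})$. Therefore
\begin{equation}\label{eq-chain}
I(W;O)\leq\sum_{l=1}^nI(W_l;O,W_{-l}).
\end{equation}

Next, we realize the right-hand side by a measurement on a single copy.
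Fix $l$ and a value $j=(o,w_{-l})$.
Contract the product operator of the outcome $o$ with the product states $\sigma_{w_{l'}}$ for $l'\neq l$, and with $\pi$ on all copies of $A'B'$.
Multiply the result by $\prod_{l'\neq l}\mu(w_{l'})$ and by $P(o)/P_0(o)$, which is taken to be $0$ if $P_0(o)=0$.
This gives a tensor product $F_{l,j}$ of two positive operators on $A$ and $B$ such that
\[Q(o,w)=\mu(w_l)\,\tr(F_{l,j}\sigma_{w_l}).\]
For a positive operator $F$ on $AB$, put
\[\Phi(F)=\sum_{w\in\mathcal W}\mu(w)\,\tr(F\sigma_w)\log\frac{\tr(F\sigma_w)}{\tr(F\omega)}.\]
This is $\tr(F\omega)$ times the relative entropy of the posterior law of the label with respect to $\mu$.
So $\Phi$ is nonnegative and homogeneous of degree one.
The information given by a measurement $(F_j)_j$ is $\sum_j\Phi(F_j)$, and
\begin{equation}\label{eq-Phi}
I(W_l;O,W_{-l})=\sum_j\Phi(F_{l,j})-D(Q_{W_l}\|\mu)\leq\sum_j\Phi(F_{l,j}).
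\end{equation}

The operators $F_{l,j}/n$ need not sum to $1$, but they almost do.
Let $M$ be their sum over $l$ and $j$, and let $\nu=\frac1n\sum_lQ_{W_l}$. Then
\[\nu(w)=\mu(w)\,\tr(M\sigma_w)\qquad\text{for all }w\in\mathcal W.\]
By convexity and \eqref{eq-QP},
\[D(\nu\|\mu)\leq\frac1n\sum_lD(Q_{W_l}\|\mu)\leq\frac1nD(Q_W\|\mu^{\otimes n})\leq\delta,\]
and Pinsker's inequality gives $\norm{\nu-\mu}_1\leq\sqrt{2\delta}$.
Since the $\sigma_w$ span all operators, there is a constant $c>0$ depending only on $\Ens$ such that the Hilbert--Schmidt norm of $M-1$ is at most $c\sqrt{2\delta}=:\tau$.

By the theorem of Gurvits and Barnum \cite{GB02}, $1+Y$ is a finite sum of products of positive operators whenever $Y$ is self-adjoint with Hilbert--Schmidt norm at most $1$.
So $(1+\tau)1-M$ is such a sum, and the operators $F_{l,j}/n(1+\tau)$ can be completed to a product measurement.
As $\Phi\geq0$, we get
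\[\frac1n\sum_{l,j}\Phi(F_{l,j})\leq(1+\tau)\Isep(\Ens).\]
Together with \eqref{eq-key-info}, \eqref{eq-chain} and \eqref{eq-Phi}, this yields
\[\frac1nI(X_A;X_B|T)\leq\big(1+c\sqrt{2\delta}\big)\Isep(\Ens)+\delta.\]

Finally, consider a sequence of protocols whose error tends to $0$.
Then $(X_A,X_B,T)$ approaches a law in which $X_A=X_B$ is uniform and independent of $T$.
By continuity of the conditional entropy, $I(X_A;X_B|T)\geq(1-o(1))\log|\mathcal X_n|-O(1)$.
Hence $K(\rho)\leq(1+c\sqrt{2\delta})\Isep(\Ens)+\delta$, and it suffices to take $\delta$ small.
\end{proof}

\section{Monogamy violation of the distillable key}\label{sec4}

We now replace the classical correlation in $\Ens_0$ by private bits.
For $N>800$, the following theorem already contradicts the inequality obtained by iterating \eqref{eq-monogamy}.

\begin{theorem}\label{thm-base}
For every $N\geq2$, there is a state on $AB_1\cdots B_N$, PPT across $A:B_1\cdots B_N$, such that
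\[0<K(A:B_1\cdots B_N)\leq800\,\min_{i\in[N]}K(A:B_i).\]
\end{theorem}

\begin{proof}
\emph{The state.}
Fix a prime $L\geq N^2$ and put $j=\lceil\log(100N)\rceil$.
Choose $k>j$ so large that
\begin{equation}\label{eq-k}
\log(NL)+5\leq\frac{80\,k}{N}\quad\text{and}\quad\frac{0.95\,(k-j)}{N}-2\geq\frac{k}{2N}.
\end{equation}
Let $\Ens_0$ be the ensemble of Section \ref{subsec-ensemble} for these parameters.
Let $\Ens_1$ be a product ensemble on the same spaces whose states span all operators, with label set $\mathcal W_1$ and average $\omega_1$.
Choose $0<\kappa\leq1/(100N)$ with $\kappa\log|\mathcal W_1|\leq1$.
Let $\Ens$ be the ensemble which draws from $\Ens_0$ with probability $1-\kappa$ and from $\Ens_1$ with probability $\kappa$, and let $\omega$ be its average.
Conditioning on which of the two is used, we see that
\begin{equation}\label{eq-mixed}
\Isep(\Ens)\leq\Isep(\Ens_0)+2.
\end{equation}

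Alice holds the register $\Comp^L$ and a copy of $\mathcal H$, and $B_i$ holds the $i$-th factor of $\mathcal H^{\otimes N}$.
We regard the factor $\Comp^q$ of $\mathcal H$ as $k$ key qubits, and we give each of the $N+1$ parties $k$ shields $\Comp^d$.
The dimension $d$ is chosen last. With $\gamma$ as in Section \ref{subsec-pbit}, put
\[\rho_b=(U_b\otimes U_b)\big(\gamma^{\otimes k}\otimes\pi_{\Comp^m}\otimes\pi_{\Comp^m}\big)(U_b\otimes U_b)^*,\]
where $U_b$ acts trivially on the shields. Our state is
\[\rho=\frac{1-\kappa}{NL}\sum_{i,b}E_{i,b}\otimes\rho_b^{(i)}\otimes\bigotimes_{i'\neq i}\pi_{B_{i'}}+\kappa\,\omega_1\otimes\pi_{\mathrm{shields}},\]
where $\rho_b^{(i)}$ is $\rho_b$ shared between Alice and $B_i$.
In the term $(i,b)$, we call $i$ the \emph{active} index.
By Lemma \ref{lem-pbit}, each term is PPT across $A:B_1\cdots B_N$.

\emph{The upper bound.}
If $\gamma$ is replaced by $\gamma_0$, then $\rho$ becomes $\omega\otimes\pi_{\mathrm{shields}}$.
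Let $\theta$ be the partial transpose of this last state.
Lemma \ref{lem-pbit} gives $\norm{\rho^\Gamma-\theta}_1\leq2kd^{-1/2}$.
The matrix $\omega^\Gamma$ is positive definite, because it is a mixture with positive weights of states that span all operators.
So $\norm{\log\theta}=O(\log d)$, and the logarithm of the total dimension is also $O(\log d)$.
By Fannes' inequality,
\[D(\rho^\Gamma\|\theta)=H(\theta)-H(\rho^\Gamma)+\tr\big((\theta-\rho^\Gamma)\log\theta\big)=O\big(d^{-1/2}\log d\big).\]
The ensemble $\Ens$ does not depend on $d$.
Hence, for all large $d$, Theorem \ref{thm-converse} applies with $\epsilon=1$.
By Theorem \ref{thm-access}, \eqref{eq-mixed} and \eqref{eq-k}, we obtain
\begin{equation}\label{eq-upper}
K(A:B_1\cdots B_N)\leq\log(NL)+5+\frac{320\,k}{N}\leq\frac{400\,k}{N}.
\end{equation}
We fix such a $d$ for which also $(1+\eta)^{-k}\geq0.99$, where $\eta=d^{-1/2}$.

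\emph{The lower bound.}
Fix $i$. Alice measures $\Comp^L$ in the $i$-th basis and announces the outcome $b$.
She and $B_i$ both apply $U_b^*$, measure their first $j$ key qubits and compare the results in public.
They accept if the results agree.
In that case they keep the other $k-j$ key qubits with their shields, and discard everything else.

Suppose that $i$ is active. Then Alice finds the correct $b$, and they recover $\gamma^{\otimes k}$.
This state is $(1+\eta)^{-k}\gamma_*^{\otimes k}$ plus a positive remainder of trace at most $0.01$.
On the first part they always accept and are left with $\gamma_*^{\otimes(k-j)}$.
This happens with total probability
\[u=\frac{(1-\kappa)(1+\eta)^{-k}}{N}\geq\frac{0.98}{N}.\]
If another index is active, then $B_i$ is maximally mixed and independent of Alice, so they accept with probability $2^{-j}$.
Counting also the remainder and the term of weight $\kappa$, the probability $v$ of accepting in any other way satisfies
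\[v\leq2^{-j}+\frac{0.01}{N}+\kappa\leq\frac{0.03}{N}.\]
Conditionally on acceptance, the state is $(1-p)\gamma_*^{\otimes(k-j)}+p\zeta$ for some state $\zeta$, with $p=v/(u+v)$.
By (K1), Lemma \ref{lem-pbit} and \eqref{eq-k},
\[K(A:B_i)\geq(u+v)\big((1-2p)(k-j)-2\big)\geq(u-v)(k-j)-2\geq\frac{k}{2N}.\]
Comparing with \eqref{eq-upper} finishes the proof.
\end{proof}

Since the constant $800$ does not depend on $N$, it can be brought down to $1+\epsilon$ by grouping the partners.
A similar pigeonhole argument was applied to antisymmetric states in \cite{LDH16}.

\begin{corollary}\label{cor-share}
Let $J\geq2$ and $\epsilon>0$.
For every sufficiently small $x>0$, there is a state on $AC_1\cdots C_J$, PPT across $A:C_1\cdots C_J$, such that
\[K(A:C_j)\geq x~\text{ for all }j\in[J]\quad\text{and}\quad K(A:C_1\cdots C_J)\leq(1+\epsilon)x.\]
\end{corollary}

\begin{proof}
Choose $h$ with $(1+\epsilon)^h>800$, and take the state of Theorem \ref{thm-base} with $N=J^h$.
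Put $v(S)=K(A:B_S)$. Starting from $S=[N]$, split $S$ into $J$ blocks of equal size.
If every block $S'$ satisfies $v(S')\geq v(S)/(1+\epsilon)$, stop.
Otherwise, replace $S$ by a block that fails this inequality and repeat.
After $h$ replacements we would reach a singleton $\{i\}$ with $v(\{i\})<v([N])/800$, which is impossible.
So the process stops at some $S$.

Let $C_1,\cdots,C_J$ be the blocks of $S$, and discard the other partners.
This proves the claim for $x_0=v(S)/(1+\epsilon)>0$.
For $x<x_0$, dilute the state by $x/x_0$, giving a copy of the flag to every party.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We may assume that $f\neq0$. Choose $\epsilon'>0$ with $(1+\epsilon')^2\leq1+\epsilon$.
Let $\theta$ be a state from Corollary \ref{cor-share} for $\epsilon'$, with one system $C_T$ for each nonempty $T\subseteq[N]$.
We take $x$ smaller than $\epsilon'$ times the least positive value of $f$.
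The function $g(S)=\lceil f(S)/x\rceil$ is nondecreasing and satisfies
\begin{equation}\label{eq-round}
f(S)\leq xg(S)\leq(1+\epsilon')f(S).
\end{equation}

A system can be \emph{shared among} a set $T$ of partners by the quantum one-time pad \cite{AMTW00}.
Each member of $T$ receives an independent, uniformly random classical label of a Weyl operator.
The system is conjugated by the product of these operators and handed to one of the members.
A coalition containing $T$ can recover the system.
What any other coalition holds is maximally mixed and independent of everything else that it and Alice hold.

Take copies of $\theta$ numbered $l=1,\cdots,g([N])$, and give all the systems $A$ to Alice.
In the $l$-th copy, share $C_T$ among $T$ if $g(T)\geq l$, and discard it otherwise.
These operations do not involve Alice, so the resulting state is PPT across $A:B_1\cdots B_N$.

Let $S$ be nonempty. In each copy with $l\leq g(S)$, the coalition $S$ recovers $C_S$.
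By (K1) and (K2), $K(A:B_S)\geq xg(S)$.
In a copy with $l>g(S)$, no subset $T$ of $S$ has $g(T)\geq l$, so this copy gives a product state across $A:B_S$.
Thus the state on $AB_S$ can be produced from $\theta^{\otimes g(S)}$ by local operations, and
\[K(A:B_S)\leq K\big(\theta^{\otimes g(S)}\big)=g(S)K(\theta)\leq(1+\epsilon')xg(S).\]
The theorem now follows from \eqref{eq-round}.
\end{proof}

\section{Concluding remarks}\label{sec5}

(1) The protocol in the proof of Theorem \ref{thm-base} needs very little interaction.
Alice announces a basis and some check bits, her partner replies with one bit, and one-way distillation follows.
The upper bound holds for any number of rounds.
By \cite{KW04}, messages from Alice cannot be avoided in a counterexample.

(2) The squashed entanglement gives $\sum_iK(A:B_i)\leq\log\dim A$.
So Alice's system in the last statement of Theorem \ref{thm-main} must have dimension at least $2^N$.
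Our proof gives no explicit dimension, because Proposition \ref{prop-uncertainty} relies on a compactness argument.
It would be interesting to find a small tripartite example.

(3) Theorem \ref{thm-main} also limits what converse bounds can achieve.
If $E\geq K$ is monogamous, then $E(A:B_1\cdots B_N)\geq N$ on a state whose distillable key is at most $1+\epsilon$.
Hence no monogamous quantity approximates $K$ within a dimension-free factor.

(4) Our states are PPT, so they contain no distillable entanglement, and Theorem \ref{thm-converse} uses this property in an essential way.
The present method therefore does not decide whether the two-way distillable entanglement satisfies \eqref{eq-monogamy}.

\end{document}
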